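\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\de{\partial}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\Lie{\mathcal{L}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\title{Homogeneous coordinates and the embeddings of $E(1,6)$ in $E(5,10)$ and $E(4,4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Cantarini, Caselli and Kac on the Lie superalgebra $E(1,6)$. Its embedding in $E(4,4)$, originally verified by computer, is obtained by writing the degree zero part of $E(5,10)$ in an affine chart of projective $3$-space. The decomposition of $E(5,10)$ into irreducible $E(1,6)$-modules is obtained without the classification of singular vectors.
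\end{abstract}
\maketitle

\section{Introduction}

This paper concerns three of the five exceptional members of Kac's list of simple linearly compact Lie superalgebras \cite{K}, namely $E(1,6)$, $E(4,4)$ and $E(5,10)$. Interest in the relations among them comes partly from physics, where $E(5,10)$ acts in twisted eleven-dimensional supergravity \cite{RSW} and $E(1,6)$ acts in twisted $N=8$ Chern--Simons theories \cite{GRW}.

Cheng and Kac \cite{CK} realized $E(1,6)$ both as a subalgebra of the contact superalgebra $K(1,6)$ and as the degree zero component of a $\Z$-grading of $E(5,10)$. Cantarini, Caselli and Kac then proved two theorems about it. The first \cite[Theorem 3.3]{CCK} says that all components of this grading are irreducible $E(1,6)$-modules and identifies them. Its proof relies on the classification of singular vectors in Verma modules \cite{BKL}. The second \cite[Theorem 4.11]{CCK} says that a map from the contact realization to $E(4,4)$, defined by a table, is an embedding. Its proof consists of a case by case study of brackets in $K(1,6)$, a reduction to finitely many identities, and a computer check.

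We reprove both theorems. The main observation is that the second embedding is the first one in different coordinates. If $x_2,\dots,x_5$ are regarded as homogeneous coordinates on $\mathbb P^3$, then on degree zero elements the brackets of $E(5,10)$ become those of $E(4,4)$ (Theorem \ref{chart}). This computation takes a few lines and is all that is needed for the existence of the embedding. To recover the particular map of \cite{CCK}, we compare the two realizations of $E(1,6)$ using Schur's lemma (Theorem \ref{contact}). The table then reduces to a dot product, a cross product and a determinant (Theorem \ref{explicit}). The first theorem follows from a centralizer computation and the Poincar\'e lemma (Theorem \ref{irreducible}).

Two of the tools are classical. Lifting vector fields to volume preserving vector fields on a cone goes back to Thomas \cite{Th}; what we add is that the same cone accounts for the odd part of $E(4,4)$. Proposition \ref{realization} is a case of the realization theorem for transitive graded algebras \cite{GS,Ta}, and we include a proof. Beyond the definitions, we assume only Cartan calculus, the Poincar\'e--Birkhoff--Witt theorem and basic facts on representations of $\mathfrak{sl}_4\cong\mathfrak{so}_6$.

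\section{The Lie superalgebras $E(5,10)$, $E(4,4)$ and $E(1,6)$}\label{prelim}

Our conventions agree with those of \cite{CCK}. We write $\Lie_X$ for the Lie derivative and $i_X$ for contraction along a vector field $X$.

For $\g=E(5,10)$ we use the variables $x_1,\dots,x_5$ and put $\de_a=\de/\de x_a$, $d_{ab}=dx_a\wedge dx_b$ and $\vol_5=dx_1\wedge\dots\wedge dx_5$. The even elements are the formal vector fields of divergence zero, with their usual bracket. The odd elements are the closed formal $2$-forms, and
\[
[X,\omega]=\Lie_X\omega,\qquad i_{[\omega,\omega']}\vol_5=\omega\wedge\omega'.
\]

For $E(4,4)$ we use the variables $y_1,\dots,y_4$ and put $D_a=\de/\de y_a$ and $\vol_4=dy_1\wedge\dots\wedge dy_4$. The even elements are all formal vector fields, the odd elements are all formal $1$-forms, and
\[
[X,\alpha]=\Lie_X\alpha-\tfrac12(\diver X)\alpha,\qquad
i_{[\alpha,\beta]}\vol_4=d\alpha\wedge\beta+\alpha\wedge d\beta .
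\]

Let $V$ be the space with basis $\xi_2,\xi_3,\xi_4,\eta_2,\eta_3,\eta_4$. Give it the symmetric bilinear form with $(\xi_i,\eta_i)=1$ and all other pairings of basis vectors zero. Let $\Lambda=\bigoplus_p\Lambda^p$ be its exterior algebra. For $v\in V$, let $\delta_v$ be the odd derivation of $\Lambda$ with $\delta_vw=(v,w)$ for $w\in V$. The Lie superalgebra $K=K(1,6)$ is $\C[[t]]\otimes\Lambda$, where for $F\in\C[[t]]\otimes\Lambda^p$ and $H\in\C[[t]]\otimes\Lambda^q$
\[
[F,H]=(2-p)F\,\de_tH-(2-q)(\de_tF)H+(-1)^p\sum_{i=2}^4\bigl(\delta_{\xi_i}F\,\delta_{\eta_i}H+\delta_{\eta_i}F\,\delta_{\xi_i}H\bigr).
\]
In particular,
\begin{equation}\label{adn}
\ad 1=2\de_t,\qquad \ad v=v\,\de_t-\delta_v\quad(v\in V).
\end{equation}
The operator $\ad t$ acts on $t^n\Lambda^p$ by $2n+p-2$, and its eigenspaces give the principal grading $K=\prod_{j\ge-2}K_j$. The subalgebra $\Lambda^2\cong\mathfrak{so}(V)$ commutes with $t$ and acts on $\Lambda$ in the natural way.

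Extend the bilinear form to $\Lambda^p$ by determinants. The Hodge operator $\#\colon\Lambda^p\to\Lambda^{6-p}$ is the isomorphism of $\mathfrak{so}(V)$-modules defined by
\[
F\,G^\#=(F,G)\,\xi_2\xi_3\xi_4\eta_2\eta_3\eta_4\qquad(F,G\in\Lambda^p).
\]
For $F\in\Lambda^{p+1}$ we have $FG^\#=0$ and $(\delta_vF,G)=(F,vG)$. Applying $\delta_v$ to the first equality gives
\begin{equation}\label{hodge}
\delta_v(G^\#)=(Gv)^\#.
\end{equation}
The space $\Lambda^3$ is the sum of the $\pm1$-eigenspaces $\Lambda^3_\pm$ of $\#$, and $\eta_2\eta_3\eta_4\in\Lambda^3_+$. The $\mathfrak{so}(V)$-modules $\Lambda^0,\Lambda^1,\Lambda^2,\Lambda^3_+,\Lambda^3_-$ are irreducible and pairwise non-isomorphic, of dimensions $1,6,15,10,10$.

For $f\in\C[[t]]$ and $G\in\Lambda^p$ with $p\le3$, put
\[
A(fG)=(-1)^{p(p+1)/2}\,(\de_t^{3-p}f)\,G^\#,\qquad \iota=1+A .
\]
Note that $\iota(G)=G$ for $p\le 2$, and that $\iota(\Lambda^3)=\Lambda^3_+$. The contact realization of $E(1,6)$ is
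\[
E(1,6)=\iota\bigl(\C[[t]]\otimes\Lambda^{\le3}\bigr)\subset K .
\]
We do not assume that this subspace is closed under the bracket; that is part of Theorem \ref{contact}.

From now on, $(i,j,k)$ denotes a cyclic permutation of $(2,3,4)$ whenever these letters index the variables.

\section{$E(1,6)$ as a subalgebra of $E(5,10)$}

Let $E=\sum_{a=2}^5x_a\de_a$. A vector field or form has \emph{weight} $m$ if $\Lie_E$ multiplies it by $m$. Let $\g_r\subset\g$ be spanned by the vector fields of weight $r$ and the $2$-forms of weight $r+2$. Then $\g=\prod_{r\ge-1}\g_r$ is the grading of type $(0,1,1,1,1)$. We put $L=\g_0$.

Let $\mathfrak{sl}_4$ be the algebra of traceless linear vector fields in $x_2,\dots,x_5$, and let $S^r$ be the space of homogeneous polynomials of degree $r$ in these variables. The subspaces
\[
U_0=\C\de_1,\qquad U_1=\langle d_{ab}\mid a,b\ge2\rangle,\qquad U_2=\mathfrak{sl}_4,\qquad U_3=dx_1\wedge dS^2
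\]
of $L$ are irreducible $\mathfrak{sl}_4$-modules of dimensions $1,6,15,10$. Following \cite[\S3]{CCK}, for $f\in\C[[x_1]]$ we define, linearly in $u$, elements $u[f]\in L$ by
\begin{align*}
\de_1[f]&=f\de_1-\tfrac14f'E,\\
u[f]&=\tfrac12d(f\,i_Eu)=fu+\tfrac12f'dx_1\wedge i_Eu &&(u\in U_1),\\
u[f]&=fu &&(u\in U_2\oplus U_3).
\end{align*}
The map $u\otimes f\mapsto u[f]$ is a linear bijection $\bigoplus_pU_p\otimes\C[[x_1]]\to L$. Indeed, subtracting a unique $\de_1[f]$ from an even element removes its $\de_1$-component and leaves an element of $\C[[x_1]]U_2$. Subtracting a unique sum $\sum_{a<b} d_{ab}[f_{ab}]$ from an odd element leaves a closed form divisible by $dx_1$, that is, an element of $\C[[x_1]]U_3$. The bijection is $\mathfrak{sl}_4$-equivariant, and
\[
u[1]=u,\qquad [\de_1,u[f]]=u[f'].
\]

The element $z=\de_1[2x_1]=2x_1\de_1-\frac12E$ acts on $U_p[x_1^n]$ by $2n+p-2$. Its eigenspaces give a grading $L=\prod_{j\ge-2}L_j$, with $L_0=\C z\oplus\mathfrak{sl}_4$ and negative part $\n=U_0\oplus U_1$. We identify $\n$ with $K_{-2}\oplus K_{-1}$ by
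\begin{equation}\label{ident}
1=\de_1,\qquad \eta_i=\sqrt{-1}\,d_{5i},\qquad \xi_i=\sqrt{-1}\,d_{kj}.
\end{equation}
On both sides the only nonzero brackets of basis vectors are $[\xi_i,\eta_i]=[\eta_i,\xi_i]=-1$, so this is an isomorphism of graded Lie superalgebras.

Put $B_{-1}=\langle\de_2,\dots,\de_5\rangle$ and $B_r=S^r\de_1$ for $r\ge0$. These are irreducible $\mathfrak{sl}_4$-modules. The odd case of the next lemma appears, in one degree, in the proof of \cite[Theorem 3.3]{CCK}.

\begin{lemma}\label{centralizer}
The centralizer of $\n$ in $\g_r$ is $B_r$.
\end{lemma}

\begin{proof}
Clearly $B_r$ commutes with $\n$. Every pair of indices is disjoint from some pair $a,b\ge2$. Hence a $2$-form $\omega$ with $\omega\wedge d_{ab}=0$ for all $a,b\ge2$ is zero.

Now let $X=\sum X_a\de_a$ commute with $\n$. Then $dX_a\wedge dx_b+dx_a\wedge dX_b=0$ for all distinct $a,b\ge2$. This says that $\de_cX_a=0$ for $c\ne a,b$ and that $\de_aX_a+\de_bX_b=0$. Letting $a$ and $b$ vary, we find that $X_2,\dots,X_5$ are constant. Finally $\de_1X_1=\diver X=0$.
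\end{proof}

\begin{proposition}\label{realization}
The identification \eqref{ident} extends to a graded embedding of Lie superalgebras $\Phi\colon L\to K$.
\end{proposition}

\begin{proof}
The centralizer of $\n$ is $K_{-2}$ in $K$, by \eqref{adn}, and $L_{-2}$ in $L$, by Lemma \ref{centralizer}. So repeated brackets with $\n$ take any nonzero homogeneous element to a nonzero element of degree $-2$. In other words, the action of the enveloping algebra $\mathcal U(\n)$ gives injections
\[
L_j\longrightarrow\Hom\bigl(\mathcal U(\n)_{-j-2},\n_{-2}\bigr)\longleftarrow K_j .
\]
The second is bijective, because the dimensions agree by the Poincar\'e--Birkhoff--Witt theorem. Thus for $x\in L_j$ there is a unique $\Phi(x)\in K_j$ with $a\cdot\Phi(x)=a\cdot x$ for all $a\in\mathcal U(\n)_{-j-2}$. By construction $\Phi$ is injective, is the identity on $\n$, and commutes with the action of $\n$.

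For homogeneous $x,x'\in L$ put $\Delta(x,x')=\Phi[x,x']-[\Phi x,\Phi x']$. This vanishes if $x$ or $x'$ lies in $\n$. Otherwise it has degree at least $0$, and for homogeneous $b\in\n$ the Jacobi identity gives
\[
[b,\Delta(x,x')]=\Delta([b,x],x')\pm\Delta(x,[b,x']).
\]
By induction on $\deg x+\deg x'$ the right side is zero. So $\Delta(x,x')$ centralizes $\n$, and hence vanishes. Extend $\Phi$ to $L$ by continuity.
\end{proof}

\begin{theorem}\label{contact}
The image of $\Phi$ is $E(1,6)$. More precisely, $\Phi(U_p)=\iota(\Lambda^p)$ for $0\le p\le3$, and if $\Phi(u)=\iota(G)$ with $G\in\Lambda^p$, then
\begin{equation}\label{powers}
\Phi\bigl(u[(2x_1)^n]\bigr)=\iota(t^nG)\qquad(n\ge0).
\end{equation}
\end{theorem}

\begin{proof}
The space $\Phi(U_p)$ has degree $p-2$ and is killed by $\de_t$, so it lies in $\Lambda^p$. For $p\le2$ it equals $\Lambda^p$ by dimension. In particular $\Phi$ identifies $\mathfrak{sl}_4$ with $\mathfrak{so}(V)$, so $\Phi(U_3)$ is $\Lambda^3_+$ or $\Lambda^3_-$. The element $x_5d_{15}\in U_3$ commutes with every $\eta_i$, so its image is a multiple of $\eta_2\eta_3\eta_4$. Hence $\Phi(U_3)=\Lambda^3_+$.

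Fix $p$. For $u\in U_p$ and $G=\Phi(u)$, put $G_n=\Phi(u[(2x_1)^n])$. The map $G\mapsto G_n\in K_{2n+p-2}$ is $\mathfrak{so}(V)$-equivariant. By Schur's lemma it is a linear combination of $G\mapsto t^nG$ and $G\mapsto A(t^nG)$, and these two maps coincide if $p=3$. Moreover $G_0=G$, $\de_tG_n=nG_{n-1}$, and $\de_t$ commutes with $A$. So the coefficients can be taken independent of $n$:
\[
G_n=(1+c_pA)(t^nG)\quad(p\le2),\qquad G_n=t^nG\quad(p=3),
\]
for some $c_0,c_1,c_2\in\C$. It remains to show that these three constants equal $1$.

Let $v\in V$, $f\in\C[[t]]$ and $G\in\Lambda^p$ with $p\le2$. By \eqref{hodge} we have $-\delta_vA(fG)=A(f'vG)$. Therefore, by \eqref{adn},
\begin{equation}\label{step}
[v,(1+c_pA)(fG)]=(1+c_pA)(f'vG)-f\,\delta_vG+c_p\,v\,\de_tA(fG).
\end{equation}
The left side lies in $\Phi(L)$. The first term on the right is its component in exterior degrees $p+1$ and $5-p$, since the other terms have exterior degrees $p-1$ and $7-p$. Take $f=t^3$ and compare with the description of $\Phi(L)$ just obtained. For $p=0,1$ we get $c_p=c_{p+1}$. For $p=2$ we get $(1+c_2\#)\Lambda^3\subset\Lambda^3_+$, which forces $c_2=1$.
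\end{proof}

Thus $L\cong E(1,6)$, with $\Phi(z)=t$, and each $\g_r$ is an $E(1,6)$-module. The following statement is \cite[Proposition 3.2]{CCK}; we prove it by working with primitives of closed forms.

\begin{proposition}\label{generation}
The $L$-module $\g_r$ is generated by $B_r$.
\end{proposition}

\begin{proof}
Let $\Omega^\ell_m$ be the space of polynomial $\ell$-forms of weight $m$ in $x_2,\dots,x_5$. Every closed $(\ell+1)$-form $\omega$ of weight $m>0$ in $x_1,\dots,x_5$ is a sum of forms $d(f\alpha)$ with $f\in\C[[x_1]]$ and $\alpha\in\Omega^\ell_m$. Indeed, $m\omega=d\,i_E\omega$, and each term $f'dx_1\wedge\beta$ of $i_E\omega$ may be replaced by $-f\,d\beta$, which has the same differential.

Let $M$ be the submodule generated by $B_r$. For $\lambda\in\Omega^1_2$ we have $d(f\lambda)\in L$, and
\[
[h\de_1,d(f\lambda)]=d(f'h\lambda)\quad(h\in S^r),\qquad
[\de_a,d(fx_a\,dx_b)]=d(f\,dx_b)\quad(a,b\ge2).
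\]
The forms $h\lambda$ span $\Omega^1_{r+2}$ when $r\ge0$, and the forms $dx_b$ span it when $r=-1$. So $M$ contains the odd part of $\g_r$.

The map $X\mapsto i_X\vol_5$ identifies the even part of $\g_r$ with the closed $4$-forms of weight $r+4$. It sends $[d(f\alpha),d_{ab}]$ to $d(f\alpha\wedge d_{ab})$. The forms $\alpha\wedge d_{ab}$ with $\alpha\in\Omega^1_{r+2}$ and $a,b\ge2$ span $\Omega^3_{r+4}$, so $M$ contains the even part as well.
\end{proof}

We record a weight of $L_0$ by its values on $x_2\de_2-x_3\de_3$, $x_3\de_3-x_4\de_4$, $x_4\de_4-x_5\de_5$ and $z$, and take the $x_a\de_b$ with $a<b$ as positive root vectors. Let $F(\mu)$ be the finite-dimensional irreducible $L_0$-module of highest weight $\mu$, with $L_{>0}$ acting by zero. Let $I(\mu)$ be the irreducible quotient of the $L$-module induced from $F(\mu)$.

\begin{theorem}\label{irreducible}
For every $r\ge-1$ the continuous dual $\g_r^*$ is an irreducible $E(1,6)$-module. We have
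\[
\g_{-1}^*\cong I(1,0,0;-\tfrac12),\qquad \g_r^*\cong I(0,0,r;\tfrac r2+2)\quad(r\ge0).
\]
\end{theorem}

\begin{proof}
The space $\g_r$ is the product of the eigenspaces of $\ad z$. They are finite-dimensional, and the eigenvalues form a subset of $\frac12\Z$ bounded below. The module $\g_r^*$ is the direct sum of their duals.

The annihilator $M\subset\g_r$ of a proper submodule of $\g_r^*$ is therefore a nonzero submodule which is the product of its $z$-eigenspaces. The lowest of these is $\mathfrak{sl}_4$-stable and commutes with $\n$, so it equals $B_r$ by Lemma \ref{centralizer}. By Proposition \ref{generation}, $M=\g_r$. Hence $\g_r^*$ is irreducible.

In particular $B_r$ is the lowest eigenspace of $z$ in $\g_r$. So $B_r^*$ is the highest one in $\g_r^*$ and is killed by $L_{>0}$. Finally, $B_{-1}\cong F(0,0,1;\frac12)$ and $B_r\cong F(r,0,0;-\frac r2-2)$ for $r\ge0$. Their duals have the stated highest weights.
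\end{proof}

\section{$E(1,6)$ as a subalgebra of $E(4,4)$}

The coefficients of elements of $L$ lie in $\C[[x_1]][x_2,\dots,x_5]$. We may therefore invert $x_5$ and use the coordinates
\[
s=x_5,\qquad y_1=x_1,\qquad y_i=x_i/x_5\quad(i=2,3,4),
\]
in which
\[
E=s\,\de_s,\qquad \vol_5=s^3\,ds\wedge\vol_4 .
\]

An even element $X\in L$ commutes with $E$. So $X=\bar X+h\,s\de_s$, where the vector field $\bar X$ and the function $h$ involve only the variables $y$. Since $0=\Lie_X\vol_5=(\diver\bar X+4h)\vol_5$, we have
\begin{equation}\label{even}
X=\bar X-\tfrac14(\diver\bar X)\,s\de_s .
\end{equation}
For an odd element $\omega\in L$, the form $i_E\omega$ has weight $2$ and is killed by $i_E$. So $i_E\omega=\sqrt{-2}\,s^2\bar\omega$ for a $1$-form $\bar\omega$ in the variables $y$, where $\sqrt{-2}=\sqrt2\sqrt{-1}$. Since $2\omega=\Lie_E\omega=d\,i_E\omega$, we have
\begin{equation}\label{odd}
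\omega=\tfrac{\sqrt{-2}}{2}\,d(s^2\bar\omega).
\end{equation}

\begin{theorem}\label{chart}
The map $\pi\colon L\to E(4,4)$ given by $X\mapsto\bar X$ and $\omega\mapsto\bar\omega$ is a continuous embedding of Lie superalgebras. It satisfies
\begin{equation}\label{linear}
\pi(u[f])=f(y_1)\,\pi(u).
\end{equation}
\end{theorem}

\begin{proof}
Injectivity follows from \eqref{even} and \eqref{odd}. The difference $u[f]-fu$ is a multiple of $E$ or a form killed by $i_E$. This gives \eqref{linear}, and hence continuity.

The vector field $\bar X$ is the restriction of the derivation $X$ to functions of $y$, so $\pi$ preserves brackets of even elements. For a $1$-form $\alpha$ in the variables $y$, \eqref{even} gives
\[
\Lie_X(s^2\alpha)=s^2\bigl(\Lie_{\bar X}\alpha-\tfrac12(\diver\bar X)\alpha\bigr)=s^2[\bar X,\alpha].
\]
Applying $d$, we see that $\pi$ preserves the bracket of an even and an odd element.

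Finally, let $\omega,\omega'\in L$ be odd, and put $\alpha=\pi(\omega)$, $\beta=\pi(\omega')$ and $Z=[\omega,\omega']$. Modulo multiples of $\vol_4$ we have
\begin{align*}
i_Z\vol_5&\equiv-s^3\,ds\wedge i_{\bar Z}\vol_4,\\
\omega\wedge\omega'=-\tfrac12\,d(s^2\alpha)\wedge d(s^2\beta)&\equiv-s^3\,ds\wedge(\alpha\wedge d\beta+d\alpha\wedge\beta).
\end{align*}
The left sides are equal, so $\bar Z=[\alpha,\beta]$.
\end{proof}

We now write this embedding in the contact realization. Put
\[
\mathbf y=(y_2,y_3,y_4),\qquad d\mathbf y=(dy_2,dy_3,dy_4),\qquad \mathbf D=(D_2,D_3,D_4),
\]
and let $e_2,e_3,e_4$ be the standard basis of $\C^3$. Define a linear map $v\mapsto\hat v$ on $V$ by
\[
\hat\eta_i=e_i,\qquad \hat\xi_i=\mathbf y\times e_i=y_ke_j-y_je_k .
\]

\begin{theorem}\label{explicit}
The embedding $\Psi=\pi\circ\Phi^{-1}\colon E(1,6)\to E(4,4)$ is given by
\begin{align*}
\Psi(1)&=D_1, &\Psi(v_1v_2)&=(\hat v_1\times\hat v_2)\cdot\mathbf D,\\
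\Psi(v)&=\tfrac1{\sqrt2}\,\hat v\cdot d\mathbf y, &\Psi(\iota(v_1v_2v_3))&=-\sqrt2\,\det(\hat v_1,\hat v_2,\hat v_3)\,dy_1
\end{align*}
for $v,v_1,v_2,v_3\in V$, together with
\[
\Psi(\iota(t^nG))=2^ny_1^n\,\Psi(\iota(G))\qquad(G\in\Lambda^{\le3},\ n\ge0).
\]
\end{theorem}

\begin{proof}
The last formula combines \eqref{powers} and \eqref{linear}. The formulas for $\Psi(1)$ and $\Psi(v)$ follow from \eqref{ident}, because $i_Ed_{5i}=s^2dy_i$ and $i_Ed_{kj}=s^2(y_kdy_j-y_jdy_k)$.

For $G\in\Lambda^1$ or $G\in\Lambda^2$, equation \eqref{step} with $f=t$ reads $[v,\iota(tG)]=\iota(vG)+\iota(t[v,G])$. Applying $\Psi$ and writing $\alpha=\Psi(v)$, we get
\[
\Psi(\iota(vG))=[\alpha,2y_1\Psi(G)]-2y_1[\alpha,\Psi(G)].
\]
If $G\in\Lambda^1$, then $\beta=\Psi(G)$ is a $1$-form, and the right side is the vector field whose contraction with $\vol_4$ is $-2\,dy_1\wedge\alpha\wedge\beta$. This is the formula for $\Psi(v_1v_2)$. If $G\in\Lambda^2$, then $X=\Psi(G)$ is a vector field with $X(y_1)=0$, by the formula just proved. The right side is then $-2\,\alpha(X)\,dy_1$, which is the formula for $\Psi(\iota(v_1v_2v_3))$.
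\end{proof}

On monomials, Theorem \ref{explicit} gives the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c||c|c}
G&\Psi(\iota(G))&G&\Psi(\iota(G))\\ \hline
1&D_1&\eta_i&\frac1{\sqrt2}\,dy_i\\
\eta_i\eta_j&D_k&\xi_i&\frac1{\sqrt2}(y_kdy_j-y_jdy_k)\\
\xi_i\eta_j&y_jD_i&\eta_i\eta_j\eta_k&-\sqrt2\,dy_1\\
\xi_j\eta_i&y_iD_j&\xi_j\eta_j\eta_i&\sqrt2\,y_i\,dy_1\\
\xi_i\eta_i&-y_jD_j-y_kD_k&\xi_j\xi_i\eta_i&\sqrt2\,y_iy_k\,dy_1\\
\xi_i\xi_j&y_k\,(\mathbf y\cdot\mathbf D)&\xi_i\xi_j\eta_k&-\sqrt2\,y_k^2\,dy_1
\end{array}
\]
These are the entries of \cite[Table 2]{CCK}, where our $y_a$ is called $x_a$. So $\Psi$ is exactly the map of \cite[Definition 4.8]{CCK}, and \cite[Theorem 4.11]{CCK} is proved. Taking the span of the entries also recovers \cite[Corollary 4.12]{CCK}.

\begin{corollary}
The $\C[[y_1]]$-span of the vector fields and $1$-forms
\[
D_1,\quad D_a,\quad y_aD_b,\quad y_a(\mathbf y\cdot\mathbf D),\qquad
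dy_1,\quad dy_a,\quad y_ady_b-y_bdy_a,\quad y_ady_1,\quad y_ay_bdy_1,
\]
where $a,b\in\{2,3,4\}$, is the image of $\Psi$. It is therefore a subalgebra of $E(4,4)$ isomorphic to $E(1,6)$.
\end{corollary}

\begin{thebibliography}{GRW}

\bibitem[BKL]{BKL} C. Boyallian, V. G. Kac, J. I. Liberati, \emph{Classification of finite irreducible modules over the Lie conformal superalgebra $CK_6$}, Comm. Math. Phys. 317 (2013), 503--546.

\bibitem[CCK]{CCK} N. Cantarini, F. Caselli, V. G. Kac, \emph{Embeddings of $E(1,6)$ in $E(5,10)$ and $E(4,4)$}, arXiv:2411.16225.

\bibitem[CK]{CK} S.-J. Cheng, V. G. Kac, \emph{Structure of some $\Z$-graded Lie superalgebras of vector fields}, Transform. Groups 4 (1999), 219--272.

\bibitem[GRW]{GRW} N. Garner, S. Raghavendran, B. R. Williams, \emph{Enhanced symmetries in minimally-twisted three-dimensional supersymmetric theories}, arXiv:2310.08516.

\bibitem[GS]{GS} V. Guillemin, S. Sternberg, \emph{An algebraic model of transitive differential geometry}, Bull. Amer. Math. Soc. 70 (1964), 16--47.

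\bibitem[K]{K} V. G. Kac, \emph{Classification of infinite-dimensional simple linearly compact Lie superalgebras}, Adv. Math. 139 (1998), 1--55.

\bibitem[RSW]{RSW} S. Raghavendran, I. Saberi, B. R. Williams, \emph{Twisted eleven-dimensional supergravity}, arXiv:2111.03049.

\bibitem[Ta]{Ta} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

\bibitem[Th]{Th} T. Y. Thomas, \emph{A projective theory of affinely connected manifolds}, Math. Z. 25 (1926), 723--733.

\end{thebibliography}

\end{document}
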